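\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,eucal}

\renewcommand{\a}{\alpha}
\renewcommand{\d}{\delta}
\renewcommand{\l}{\lambda}
\newcommand{\y}{\eta}
\newcommand{\e}{\epsilon}
\newcommand{\z}{\zeta}
\newcommand{\D}{\Delta}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\CL}{\mathcal L}
\newcommand{\GA}{\mathfrak A}
\newcommand{\GH}{\mathfrak H}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gb}{\mathfrak b}
\newcommand{\bq}{\mathbf q}
\newcommand{\BH}{\mathbf H}
\newcommand{\BQ}{\mathbf Q}
\newcommand{\BR}{\mathbf R}
\newcommand{\bz}{\mathbf 0}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
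\title[Laplacian in a narrow strip: a direct proof]
{On the spectrum of the Laplacian in a narrow strip: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Friedlander and Solomyak on the
Laplacian in the strip $\{x\in I,\ 0<y<\e h(x)\}$, where $h(x)$ attains its
maximum at a single point. The theorem describes the number of eigenvalues
below the essential spectrum, and the asymptotics of the eigenvalues and
eigenfunctions, as $\e\to0$. One argument covers the whole line and a finite
segment with either boundary condition at its ends, and $h(x)$ need not be
differentiable. The two resolvent theorems of Friedlander and Solomyak are
recovered as well.

The proof consists in checking that the unit balls of two quadratic forms are
close in $L^2$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
This paper returns to the problem solved by Friedlander and Solomyak in
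\cite{FS1}, \cite{FS2}. They considered the positive Laplacian $\D_\e$ in
\[ \Om_\e=\{(x,y): x\in I,\ 0<y<\e h(x)\},\]
with the Dirichlet condition on the top and on the bottom, and showed that for
small $\e$ its low spectrum is governed by a Schr\"odinger operator $\BH$ on
the line. A segment $I$ with Dirichlet ends is treated in \cite{FS1}. Neumann
ends and the case $I=\R$ are treated in \cite{FS2}.

Their proof passes through an intermediate ordinary differential operator
$\BQ_\e$. The step from $\D_\e$ to $\BQ_\e$ is an estimate for the
off-diagonal part of an operator matrix, and it involves $h'(x)$. The step from
$\BQ_\e$ to $\BH$ takes a separate tool in each case: a dominated convergence
theorem for compact operators for Dirichlet ends, Birman's formula from
extension theory for Neumann ends, and a non-compact version of the dominated
convergence theorem for the line. The shorter proof of the eigenvalue
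asymptotics on the line in \cite{FS2}, section 6, rests on both results for
the segment.

Here we compare $\D_\e$ with $\BH$ directly. A function of bounded energy is
cut off near the widest cross-section. To go from the strip to the line, we
project it onto one fixed sine. To go back, we multiply it by a sine that fits
into the strip. Neither operation moves the function much or raises its energy
much, and this already implies that the resolvents are close in norm. No
convergence theorem for operators, no extraction of subsequences and no
bracketing is needed. Since the cut-off removes the ends of the strip, the
three cases become one.

\vskip0.2cm
The scheme of \cite{FS2} was carried over to tubes in \cite{OV}, and a general
theorem on the reduction of dimension, also based on the off-diagonal part, is
given in \cite{KRRS}. Complete expansions for profiles that are smooth near the
maximum were found in \cite{BF}. Other thin domains have been studied by
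$\Gamma$-convergence \cite{BMT}, \cite{O}, which gives norm convergence when
combined with a compactness argument, and by two-scale convergence \cite{Pe}.
The minimax argument of \cite{K}, section 2, concerns a different strip and
only its eigenvalues, but it is close to ours in using the lowest transverse
mode for both bounds.

Several ingredients below are borrowed. Transplanting functions in both
directions in order to compare resolvents is the idea of Post's quasi-unitary
equivalence \cite{P}. Our proposition \ref{ball} is an elementary variant of
it, which expresses the classical relation between Hausdorff distance and
support functions; for ellipsoids in finite dimension cf. \cite{GH}.
Localization on an intermediate scale is standard in semiclassical analysis
\cite{S}. Such a scale, and also an inscribed strip, appear in \cite{FS1},
sections 4 and 6. Our contribution is to make these devices give the whole
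theorem at once. No result of the papers just cited is used in the proofs.

\section{Setting of the problem and formulation of the results}\label{set}
\subsection{Preliminaries.}
Let $I$ be a closed interval, bounded or not, with $0$ in its interior, and let
$h(x)>0$ be continuous on $I$. Our assumptions are:

({\it i}) $h(x)<M:=h(0)$ for $x\neq0$;

({\it ii}) $h(x)=M-c_\pm|x|^m+o(|x|^m)$ as $x\to\pm0$, where $c_\pm>0$ and
$m\ge1$;

({\it iii}) $\limsup_{|x|\to\infty}h(x)<M$, if $I$ is unbounded.

\noindent
In \cite{FS2} the remainder in ({\it ii}) is $O(|x|^{m+1})$, and $h$ is also
required to be $C^1$ on $I\setminus\{0\}$.

All functions are real-valued, and functions on $\Om_\e$ are extended by zero.
Let $H^{1,d}(\Om_\e)$ consist of those whose extension lies in
$H^1(I\times\R)$. For the profiles of \cite{FS2}, these are the functions in
$H^1(\Om_\e)$ that vanish on the top and on the bottom. The closed form
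\[ \ga_\e[\psi]=\int_{\Om_\e}\Bigl(|\nabla\psi|^2-
\frac{\pi^2}{M^2\e^2}\psi^2\Bigr)dxdy\]
is taken on $H^1_0(\Om_\e)$ (the $D$-problem) or on $H^{1,d}(\Om_\e)$ (the
$DN$-problem, with the Neumann condition at the ends). In either case we write
$\GA_\e=\D_\e-\pi^2M^{-2}\e^{-2}$ for the corresponding operator.

Let $\nu(\e)\le\infty$ be the infimum of the essential spectrum of $\D_\e$, and
$n(\e)\le\infty$ the number of eigenvalues below $\nu(\e)$. These eigenvalues,
in increasing order and with multiplicity, are denoted by $\l_j(\e)$, and the
normalized eigenfunctions by $\Psi_j(\e;x,y)$. The letters $C,c$ stand for
positive constants that depend only on $h$, and $\e$ is always small.

\subsection{Asymptotics of eigenvalues and eigenfunctions.}
Put $\a=2/(m+2)$ and
\[ \BH=-\frac{d^2}{dx^2}+q(x),\qquad
q(x)=2\pi^2M^{-3}c_\pm|x|^m\quad\text{for}\ \pm x\ge0.\]
As is well known, the spectrum of $\BH$ in $L^2(\R)$ consists of simple
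eigenvalues $0<\mu_1<\mu_2<\dots$ that tend to infinity. Let $X_j$ be the
normalized eigenfunctions.

\begin{thm}\label{main}
Let $h$ satisfy ({\it i}) -- ({\it iii}). Then, in both problems,

1) $\e^{2\a}\bigl(\nu(\e)-\pi^2M^{-2}\e^{-2}\bigr)\to\infty$ and
$n(\e)\to\infty$ as $\e\to0$, and
\begin{equation}\label{eig}
\lim_{\e\to0}\e^{2\a}\Bigl(\l_j(\e)-\frac{\pi^2}{M^2\e^2}\Bigr)=\mu_j,
\qquad\forall j\in\N;
\end{equation}

2) for each $j$, with the sign of $\Psi_j$ suitably chosen,
\begin{equation}\label{fun}
\lim_{\e\to0}\int_{\Om_\e}\biggl(\Psi_j(\e;x,y)-
\frac{\sqrt2\,X_j(x\e^{-\a})}{\sqrt{\e^{1+\a}h(x)}}
\sin\frac{\pi y}{\e h(x)}\biggr)^2dxdy=0.
\end{equation}
\end{thm}

This contains theorems 2.1 and 6.1 of \cite{FS2}. It also contains the
eigenfunction asymptotics on the line, which is obtained there under the
further condition $h'/h\in L^\infty$. The sine in \eqref{fun} is missing from
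the formula in theorem 2.1 of \cite{FS2}. This is a misprint: without it the
norm of the subtracted function tends to $\sqrt2$.

The general scheme is given in section \ref{scheme}, and theorem \ref{main} is
proved in section \ref{proof}. The next two theorems play no part in that
proof. We derive them in section \ref{res}, so that all six theorems of
\cite{FS2} are covered.

\subsection{The operator $\BQ_\e$.}
Suppose that $h\in H^1_{loc}(I)$. Put $\kappa=\pi^2/3+1/4$ and
\[ \bq_\e[\chi]=\int_I(\chi'^2+W_\e\chi^2)dx,\qquad
W_\e=\frac{\pi^2}{\e^2}\Bigl(\frac1{h^2}-\frac1{M^2}\Bigr)
+\kappa\frac{h'^2}{h^2}.\]
The domain consists of those $\chi$ for which the integral is finite, taken
from $H^1_0(I)$ in the $D$-problem and from $H^1(I)$ in the $DN$-problem. Let
$\BQ_\e$ be the corresponding operator. The isometry
\[\chi\mapsto\chi(x)\sqrt{\frac2{\e h(x)}}\,\sin\frac{\pi y}{\e h(x)}\]
identifies $L^2(I)$ with a subspace $\CL_\e\subset L^2(\Om_\e)$.

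\begin{thm}\label{red}
Assume ({\it i}) -- ({\it iii}), and let $h'/h\in L^\infty(I)$. Then, with
respect to the decomposition $\CL_\e\oplus\CL_\e^\perp$,
\[ 0\le\GA_\e^{-1}-\BQ_\e^{-1}\oplus\bz\le C(\e^2+\e^{4\a}).\]
\end{thm}

Since $\a\le2/3$, this implies the bound $O(\e^{3\a})$ of \cite{FS2}, theorems
2.2 and 5.1, and improves it when $m>1$. For $m=2$ the same order was obtained
in \cite{KRRS}, section 3.1, in the Born--Oppenheimer setting.

\begin{thm}\label{lim}
Assume ({\it i}) -- ({\it iii}), and let $h\in H^1_{loc}(I)$. Put
$\BH_\e=-d^2/dx^2+\e^{-2}q(x)$. Then, in $L^2(\R)$,
\[ \bigl\|(\e^{2\a}\BQ_\e)^{-1}\oplus\bz-(\e^{2\a}\BH_\e)^{-1}\bigr\|\to0,
\qquad\e\to0.\]
\end{thm}

This is theorems 2.3 and 5.2 of \cite{FS2}. In the last two statements we have
made explicit the conditions on $h'$ near $x=0$, which are partly tacit in
\cite{FS2}. There $h'\in L^2$ near $0$ is needed for $\bq_\e$ to be finite on
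$H^1$, and the boundedness of $h'$ is used in the reduction of dimension; cf.
the restatement of the hypotheses in \cite{OV}.

\section{Proof of theorem \ref{main}: general scheme}\label{scheme}
Let $\gb$ be a closed, positive definite quadratic form in a real Hilbert space
$\GH$. Its domain need not be dense. By the \emph{inverse} of $\gb$ we mean the
bounded operator $\BR$ defined by $\gb[\BR F,u]=(F,u)$ for all $u$ in the
domain. It is the inverse of the operator generated by $\gb$ in the closure of
the domain, extended by zero. The Cauchy--Schwarz inequality for $\gb$ gives
\begin{equation}\label{sup}
(\BR F,F)^{1/2}=\sup\{(F,u):\ \gb[u]\le1\}.
\end{equation}
In particular, $\BR$ decreases if the form is increased or restricted.

\begin{prop}\label{ball}
Let $\gb_0,\gb_1$ be closed non-negative forms in $\GH$, with $\gb_0$ positive
definite, and let $0<\gamma\le1$. Suppose that for $i=0,1$ and for each $u$
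with $\gb_i[u]\le1$ there is $\wt u$ such that
\begin{equation}\label{near}
\|u-\wt u\|\le\gamma,\qquad \gb_{1-i}[\wt u]\le1+\gamma.
\end{equation}
Then $\gb_1$ is positive definite, and the inverses satisfy
$\|\BR_1-\BR_0\|\le L\gamma$, where $L$ depends only on $\|\BR_0\|$.
\end{prop}
\begin{proof}
If $\gb_1[u]\le1$, then $\|u\|\le B:=(2\|\BR_0\|)^{1/2}+1$ by \eqref{near}. So
$\gb_1$ is positive definite. Let $\|F\|=1$ and $N_i=(\BR_iF,F)^{1/2}$. By
\eqref{sup} and \eqref{near},
\[ N_i\le B,\qquad N_i\le(1+\gamma)N_{1-i}+\gamma,\qquad i=0,1.\]
Hence $|((\BR_1-\BR_0)F,F)|=|N_1^2-N_0^2|\le2B(B+1)\gamma$.
\end{proof}

\section{Proof of theorem \ref{main}}\label{proof}
\subsection{Preliminaries.}
Put $\d=\e^\a$, so that $\e^2=\d^{m+2}$. The substitution
$u(t,s)=\sqrt{\e\d}\,\psi(\d t,\e s)$, followed by extension by zero, embeds
$L^2(\Om_\e)$ isometrically into $\GH=L^2(\R\times(0,M))$. It turns
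$\d^2\ga_\e$ into
\begin{gather*}
\gb_\e[u]=\int_{I/\d}\bigl(\|u'_t\|_\perp^2+\tau[u(t,\cdot)]\bigr)dt,\\
\tau[f]=\d^{-m}\bigl(\|f'\|_\perp^2-\pi^2M^{-2}\|f\|_\perp^2\bigr).
\end{gather*}
Here $\|\cdot\|_\perp$ and $\la\cdot,\cdot\ra$ refer to $L^2(0,M)$. For
$0<\ell\le M$ put
\[ U(\ell)=\pi^2(\ell^{-2}-M^{-2}),\qquad
e_\ell(s)=\sqrt{2/\ell}\,\sin(\pi s/\ell)\quad(0<s<\ell),\]
and let $e_\ell(s)=0$ for $s\ge\ell$. Direct integration gives
\begin{equation}\label{mode}
\|e_\ell\|_\perp=1,\quad \tau[e_\ell]=\d^{-m}U(\ell),\quad
\la e_\ell,\p_\ell e_\ell\ra=0,\quad
\|\p_\ell e_\ell\|_\perp^2=\kappa\ell^{-2}.
\end{equation}
Expanding $f\in H^1_0(0,\ell)$ in a sine series, we find
\begin{equation}\label{gap}
\tau[f]\ge\d^{-m}U(\ell)\|f\|_\perp^2+
3p\,\|f-\la f,e_\ell\ra e_\ell\|_\perp^2,\qquad p:=\frac{\pi^2}{M^2\d^m}.
\end{equation}
For $u$ in the domain of $\gb_\e$ and a.a. $t$, this applies to $f=u(t,\cdot)$
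both with $\ell=M$ and with $\ell=h(\d t)$. The latter choice gives
\begin{equation}\label{pot}
\tau[u(t,\cdot)]\ge V(t)\|u(t,\cdot)\|_\perp^2,\qquad
V(t):=\d^{-m}U(h(\d t))\ge0.
\end{equation}

By ({\it ii}), $U(h(x))/q(x)\to1$ as $x\to0$. Therefore
\[ \y:=\d^{1/4}+\sup_{0<|x|\le2\sqrt\d}\Bigl|\frac{U(h(x))}{q(x)}-1\Bigr|
\to0,\qquad\e\to0.\]
Together with ({\it i}) and ({\it iii}), the same limit shows that
$U(h(x))\ge c\min(|x|^m,1)$ on $I$. Let $J=[-2\d^{-1/2},2\d^{-1/2}]$; this
segment lies inside $I/\d$. Since $q(\d t)=\d^mq(t)$, we have
\begin{gather}
(1-\y)q(t)\le V(t)\le(1+\y)q(t),\qquad t\in J;\label{in}\\
V(t),\ q(t)\ge c\d^{-m/2}\ge c\y^{-2},\qquad |t|\ge\d^{-1/2}.\label{out}
\end{gather}

We identify $v\in L^2(\R)$ with $v(t)e_M(s)\in\GH$. The form of $\BH$,
\[ \gb_0[v]=\int_\R(v'^2+qv^2)dt\ge\mu_1\|v\|^2,\]
then becomes a form in $\GH$, with the inverse $\BR_0=\BH^{-1}\oplus\bz$. We
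shall verify \eqref{near} for the pair $\gb_0,\gb_\e$ with $\gamma=C\y$.

\subsection{The cut-off.}
Let $\z(t)$ equal $1$ for $|t|\le\d^{-1/2}$, vanish outside $J$, and be linear
on the two remaining intervals.

\begin{lem}\label{cut}
Let $\gb$ be $\gb_\e$ or $\gb_0$, and let $\gb[u]\le1$. Then
\[\|u-\z u\|\le C\y,\qquad \gb[\z u]\le1+C\y.\]
\end{lem}
\begin{proof}
By \eqref{pot} and \eqref{out}, the norm of $u$ over $|t|\ge\d^{-1/2}$ is at
most $C\y$. This bounds $\|u-\z u\|$ and $\|\z'u\|$. The form $\gb[u]$ is the
sum of $\|u'_t\|^2$ and of the integral in $t$ of a non-negative quantity,
which gets multiplied by $\z^2\le1$ when $u$ is replaced by $\z u$. Hence
$\gb[\z u]\le\gb[u]+2\|u'_t\|\,\|\z'u\|+\|\z'u\|^2\le1+C\y$.
\end{proof}

It remains to transplant functions that vanish for $t\notin J$ and have energy
at most $1+C\y$. The ends of $I$ no longer matter.

\subsection{From the strip to the line.}
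Given such a function $u$ in the domain of $\gb_\e$, put
$v(t)=\la u(t,\cdot),e_M\ra$. Then $v\in H^1_0(J)$, $|v|\le\|u\|_\perp$ and
$|v'|\le\|u'_t\|_\perp$. By \eqref{pot} and \eqref{in},
\[ (1-\y)\gb_0[v]\le\gb_\e[u],\qquad\text{so that}\quad\gb_0[v]\le1+C\y.\]
By \eqref{gap} with $\ell=M$,
\[ \|u-ve_M\|^2\le(3p)^{-1}\gb_\e[u]\le C\d^m\le C\y^2.\]

\subsection{From the line to the strip.}
Let $v\in H^1_0(J)$ and $\gb_0[v]\le1+C\y$; then $\|v\|\le C$. Define $g(t)$ on
$J$ by
\[ U(g(t))=(1+\y)q(\d t),\quad\text{that is,}\quad
g(t)=\Bigl(\frac1{M^2}+\frac{1+\y}{\pi^2}\,q(\d t)\Bigr)^{-1/2}.\]
As $U$ is decreasing, \eqref{in} gives $g(t)\le h(\d t)$. As $q$ is Lipschitz
near $0$ and $|\d t|\le2\sqrt\d$, we have $0\le M-g\le C\sqrt\d$ and
$|g'|\le C\d$.

The function $u(t,s)=v(t)e_{g(t)}(s)$ vanishes on the boundary of the Lipschitz
domain $\{t\in J,\ 0<s<g(t)\}$, which is contained in the rescaled strip. So
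$u$ belongs to the domain of $\gb_\e$ in both problems. By \eqref{mode},
\begin{gather*}
\gb_\e[u]=\int_J\Bigl(v'^2+(1+\y)qv^2+\kappa\frac{g'^2}{g^2}v^2\Bigr)dt
\le1+C\y,\\
\|u-ve_M\|\le C\|v\|\max_J(M-g)\le C\y.
\end{gather*}

\subsection{End of the proof.}
Both halves of \eqref{near} are now established. By proposition \ref{ball}, the
form $\gb_\e$ is positive definite, and its inverse $\BR_\e$ satisfies
\begin{equation}\label{key}
r:=\|\BR_\e-\BR_0\|\le C\y\to0.
\end{equation}
Note that $\BR_\e$ is $(\e^{2\a}\GA_\e)^{-1}\oplus\bz$ in the new variables.

Consider the max--min values
\[\theta_j=\sup_{\dim E=j}\ \min_{F\in E,\ \|F\|=1}(\BR_\e F,F).\]
By the variational principle (\cite{RS}, section XIII.1), they decrease to the
top of the essential spectrum of $\BR_\e$, and those above this limit are
exactly the eigenvalues above it. For $\BR_0$ the corresponding values are
$\mu_j^{-1}$, whence $|\theta_j-\mu_j^{-1}|\le r$ for all $j$. Thus the
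essential spectrum of $\BR_\e$ lies in $[0,r]$, that is,
$\e^{2\a}(\nu(\e)-\pi^2M^{-2}\e^{-2})\ge1/r$. Once $2r<\mu_j^{-1}$, we have
$\theta_j>r$. Then $n(\e)\ge j$ and
$\theta_j^{-1}=\e^{2\a}(\l_j(\e)-\pi^2M^{-2}\e^{-2})$. This proves
statement 1).

Let $u_j\in\GH$ be the image of $\Psi_j$. Then $\BR_\e u_j=\theta_ju_j$, so
$\|(\BR_0-\mu_j^{-1})u_j\|\le2r$. Since $\mu_j^{-1}$ is a simple isolated
eigenvalue of $\BR_0$, the component of $u_j$ orthogonal to $X_je_M$ tends to
zero. With a suitable sign, $\|u_j-X_je_M\|\to0$. Finally,
\[ \int_{I/\d}X_j^2(t)\,\|e_{h(\d t)}-e_M\|_\perp^2dt\to0,\]
because the integrand tends to zero pointwise and is at most $4X_j^2$. So
$e_M$ may be replaced by $e_{h(\d t)}$. In the variables $x,y$ this is
\eqref{fun}, and theorem \ref{main} is proved. \qed

\section{Behavior of the resolvent: proof of theorems \ref{red} and
\ref{lim}}\label{res}
We keep the notation of section \ref{proof}. The substitution $x=\d t$ turns
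$\e^{2\a}\BH_\e$ into $\BH$, and $\e^{2\a}\BQ_\e$ into the operator
$\wh\BQ_\e$ with the form
\[ \wh\bq_\e[v]=\int_{I/\d}\bigl(v'^2+(V+K^2)v^2\bigr)dt,\qquad
K(t)=\sqrt\kappa\,\d\,\frac{|h'(\d t)|}{h(\d t)}.\]

\subsection{Proof of theorem \ref{red}.}
Now $K\le C\d$. Put $\phi(t,s)=e_{h(\d t)}(s)$. By \eqref{mode},
$\la\phi,\phi'_t\ra=0$ and $\|\phi'_t\|_\perp=K$. For $\chi$ in the domain of
$\wh\bq_\e$, the function $\chi\phi$ lies in the domain of $\gb_\e$, and
$\gb_\e[\chi\phi]=\wh\bq_\e[\chi]$. Thus $\wh\bq_\e$ is a restriction of
$\gb_\e$. By \eqref{sup} and \eqref{key},
\begin{equation}\label{low}
\wh\BQ_\e^{-1}\oplus\bz\le\BR_\e\le C.
\end{equation}

For an arbitrary $u$ in the domain of $\gb_\e$, put $\chi=\la u,\phi\ra$ and
$w=u-\chi\phi$. Then $\chi\in H^1(I/\d)$, and in the $D$-problem $\chi$
vanishes at the ends. We have $\chi'=\la u'_t,\phi\ra+\la w,\phi'_t\ra$.
The Cauchy--Schwarz inequality and \eqref{gap} with $\ell=h(\d t)$ give, for
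a.a. $t$,
\begin{gather*}
\chi'^2\le(1+K^2/p)\bigl(\|u'_t\|_\perp^2+p\|w\|_\perp^2\bigr),\\
\tau[u(t,\cdot)]\ge V\chi^2+3p\|w\|_\perp^2.
\end{gather*}
Since $K^2/p\le C\d^2$, it follows that
\[ \gb_\e[u]\ge(1-C\d^2)\int_{I/\d}(\chi'^2+V\chi^2)dt+2p\|w\|^2.\]
In particular, $\chi$ lies in the domain of $\wh\bq_\e$. By \eqref{low},
$\int K^2\chi^2dt\le C\d^2\,\wh\bq_\e[\chi]$, and therefore
\[ \gb_\e[u]\ge(1-C\d^2)\,\wh\bq_\e[\chi]+2p\|w\|^2.\]
By \eqref{sup}, this yields
$\BR_\e\le(1-C\d^2)^{-1}\wh\BQ_\e^{-1}\oplus(2p)^{-1}$. Together with
\eqref{low}, we get
\[ 0\le\BR_\e-\wh\BQ_\e^{-1}\oplus\bz\le C(\d^2+\d^m).\]
It remains to multiply by $\d^2$ and to recall that $\d^4=\e^{4\a}$ and
$\d^{m+2}=\e^2$. \qed

\subsection{Proof of theorem \ref{lim}.}
Since $h\in H^1_{loc}(I)$, we have $\int_JK^2dt\le C\d$. For $v\in H^1_0(J)$
we also have $\max v^2\le\|v\|\,\|v'\|\le C\gb_0[v]$. So \eqref{in} gives
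\[ (1-\y)\gb_0[v]\le\wh\bq_\e[v]\le(1+C\y)\gb_0[v],\qquad v\in H^1_0(J).\]
Lemma \ref{cut} holds for $\wh\bq_\e$ with the same proof, because $V+K^2\ge V$.
Hence the forms $\gb_0$ and $\wh\bq_\e$ in $L^2(\R)$ satisfy \eqref{near}, with
$\wt u=\z u$ in both directions and $\gamma=C\y$. By proposition \ref{ball},
\[\|\wh\BQ_\e^{-1}\oplus\bz-\BH^{-1}\|\le C\y\to0,\]
and the substitution $t=x/\d$ completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{BF} D. Borisov and P. Freitas, \emph{Singular asymptotic expansions
for Dirichlet eigenvalues and eigenfunctions of the Laplacian on thin planar
domains}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009),
547--560.

\bibitem{BMT} G. Bouchitt\'e, M. L. Mascarenhas and L. Trabucho, \emph{On the
curvature and torsion effects in one dimensional waveguides}, ESAIM Control
Optim. Calc. Var. \textbf{13} (2007), 793--808.

\bibitem{FS1} L. Friedlander and M. Solomyak, \emph{On the spectrum of the
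Dirichlet Laplacian in a narrow strip}, Israel J. Math. \textbf{170} (2009),
337--354; arXiv:0705.4058.

\bibitem{FS2} L. Friedlander and M. Solomyak, \emph{On the spectrum of the
Dirichlet Laplacian in a narrow strip, II}, arXiv:0710.1886.

\bibitem{GH} J.-L. Goffin and A. J. Hoffman, \emph{On the relationship between
the Hausdorff distance and matrix distances of ellipsoids}, Linear Algebra
Appl. \textbf{52/53} (1983), 301--313.

\bibitem{K} D. Krej\v{c}i\v{r}\'{\i}k, \emph{Spectrum of the Laplacian in a
narrow curved strip with combined Dirichlet and Neumann boundary conditions},
ESAIM Control Optim. Calc. Var. \textbf{15} (2009), 555--568; arXiv:0803.0937.

\bibitem{KRRS} D. Krej\v{c}i\v{r}\'{\i}k, N. Raymond, J. Royer and P. Siegl,
\emph{Reduction of dimension as a consequence of norm-resolvent convergence and
applications}, Mathematika \textbf{64} (2018), 406--429; arXiv:1701.08819.

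\bibitem{O} C. R. de Oliveira, \emph{Quantum singular operator limits of thin
Dirichlet tubes via $\Gamma$-convergence}, arXiv:1010.2101.

\bibitem{OV} C. R. de Oliveira and A. A. Verri, \emph{On the spectrum and
weakly effective operator for Dirichlet Laplacian in thin deformed tubes},
arXiv:1103.2934.

\bibitem{Pe} K. Pettersson, \emph{Localization of eigenfunctions in a thin
domain with locally periodic oscillating boundary}, arXiv:2004.07023.

\bibitem{P} O. Post, \emph{Spectral Analysis on Graph-like Spaces}, Lecture
Notes in Math. \textbf{2039}, Springer, 2012, chapter 4.

\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical
Physics, IV: Analysis of Operators}, Academic Press, 1978.

\bibitem{S} B. Simon, \emph{Semiclassical analysis of low lying eigenvalues,
I}, Ann. Inst. H. Poincar\'e Sect. A \textbf{38} (1983), 295--308.

\end{thebibliography}
\end{document}
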